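\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\etal}{et~al.\xspace}
\newcommand{\ii}{\mathrm{i}}

\title{Nearly Instance-Optimal Morphs of Planar Orthogonal Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe a morph between two equivalent planar orthogonal drawings of an $n$-vertex graph $G$, where bends of the input count as vertices. The morph maintains planarity and orthogonality and has at most $24$ bends per edge. It consists of at most $\lfloor s/2\rfloor+5$ linear morphs, where $s$ is the spirality of the input. The best previous bound, by van Goethem, Speckmann, and Verbeek, is $s+1$. If $G$ is connected, then our morph is optimal up to an additive term on \emph{every} input: if some planar morph, orthogonal or not, uses $k^*$ linear morphs and at most $b$ bends per edge, then ours uses at most $k^*+O(b+1)$. We also show that the worst case for connected graphs is $n/2+O(1)$ linear morphs.

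We read the morph off the normal form of the \emph{braid} traced by the vertices. This yields a sequence of horizontal and vertical moves, and we execute two such moves in each linear morph.
\end{abstract}

\section{Introduction}

A morph turns one drawing of a graph into another through a continuous family of drawings. It is easiest to follow when it has few steps, when each step is a linear interpolation (a \emph{linear morph}), and when all intermediate drawings are in the style of the input.

In this paper the input consists of two equivalent planar orthogonal drawings $\Gamma_I$ and $\Gamma_O$ of a graph $G$. As in earlier work, bends of the input are treated as vertices, and $n$ is the resulting number of vertices. All intermediate drawings must be planar, orthogonal, and of complexity $O(n)$. Biedl~\etal~\cite{BLPS} achieved this with $O(n^2)$ linear morphs. Van Goethem and Verbeek~\cite{GV} lowered the bound to $O(n)$ for connected graphs. Van Goethem, Speckmann, and Verbeek~\cite{GSV} extended that result to disconnected graphs and sharpened it to $s+1$ linear morphs. Here $s=O(n)$ is the \emph{spirality}, which measures in quarter turns how far $\Gamma_I$ is twisted relative to $\Gamma_O$. These bounds are asymptotically tight in the worst case. They determine neither the leading constant nor the number of linear morphs that a given pair of drawings requires.

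We first prove that $\lfloor s/2\rfloor+5$ linear morphs suffice for every graph. For connected graphs we then answer both questions up to an additive constant. The worst case is $n/2+O(1)$. On every input, our morph uses only $O(1)$ more linear morphs than the best planar morph with $O(1)$ bends per edge, even if that morph may use arbitrary slopes. Theorem~\ref{thm:main} contains the precise statement.

\paragraph{Related work.}
The existence of planar straight-line morphs goes back to Cairns~\cite{Cairns} and Thomassen~\cite{Thomassen}. Alamdari~\etal~\cite{Alamdari} proved that $\Theta(n)$ linear morphs are sufficient and sometimes necessary. Their lower bound, like ours, uses that a linear morph turns the vector between two vertices by less than $\pi$. Biedl, Lubiw, and Spalding-Jamieson~\cite{BLS} morph connected orthogonal box drawings with $O(n)$ linear morphs on an $O(n)\times O(n)$ grid.

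Several of our ideas come from braid theory. Wiest~\cite{Wiest} showed that the length of the normal form of a braid can be read from winding numbers along a curve, a quantity much like spirality. Our Lemma~\ref{lem:straighten} is a version of one half of his theorem. Benardete, Guti\'errez, and Nitecki~\cite{BGN} showed that a curve that is round before and after a braid stays round along its normal form; see~\cite{GMW} for related results on monotone arcs. Our Lemma~\ref{lem:edge} is an analogue for edges. The marked orders that we use are monotone topological book embeddings~\cite{DDLW}.

\paragraph{Paper outline.}
Section~\ref{sec:prelim} introduces braids and their norm. In Section~\ref{sec:schedules} we turn a braid of norm $k$ into a sequence of $2k+1$ orders in which every edge has a simple shape. In Section~\ref{sec:two} we realize this sequence with $k+3$ linear morphs, and in Section~\ref{sec:complexity} we reduce the number of bends per edge to a constant. Section~\ref{sec:optimal} bounds $k$ in terms of the spirality, of the radius of $G$, and of the length of any other morph.

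\paragraph{Relation to van Goethem~\etal~\cite{GV,GSV}.}
Each linear morph in~\cite{GSV} removes one quarter turn, whereas the lower bound leaves room for almost a half turn. We gain the second quarter turn by stretching the vertical axis. If the target of a linear morph is much taller than its source, then the vertical order changes at the very start of the morph and the horizontal order changes afterwards. The price is a large aspect ratio. At the end of Section~\ref{sec:complexity} we show that a grid of polynomial size costs only a factor $1+\varepsilon$ in the number of linear morphs. Our construction uses neither wires nor slides. We need~\cite{GSV} only to express our bound in terms of $s$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Drawings and morphs.}
Two planar drawings are \emph{equivalent} if an orientation-preserving homeomorphism of the plane maps one to the other. As in~\cite{GV,GSV}, we assume that $\Gamma_I$ and $\Gamma_O$ are \emph{unified}: $G$ has been subdivided so that every edge is one horizontal or vertical segment in both drawings. In a linear morph every vertex and bend moves with constant velocity. Between two linear morphs we may insert or delete bends that do not change the picture. As in~\cite{BLPS,GSV}, this includes segments of length zero.

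\paragraph{Braids.}
Consider a collision-free motion of the vertices that starts and ends with distinct $x$-coordinates. Its homotopy class is a \emph{braid}. For linear orders $A$ and $B$ of the vertices, the \emph{simple braid} $[A,B]$ changes the $x$-order from $A$ to $B$ as follows: each inverted pair swaps once, with the left vertex passing above the right one, and no other pair swaps. Write $\overline B$ for the reverse of $B$. The braid $\Delta=[B,\overline B]$ is a clockwise half turn. Conjugation by $\Delta$ preserves simple braids, $\Delta^2$ commutes with all braids, and
\begin{equation}\label{eq:inverse}
[B,A]^{-1}\Delta=[A,\overline B].
\end{equation}

A \emph{schedule} is a sequence of orders $L_0,L_1,\dots,L_N$, and its braid is $[L_0,L_1]\cdots[L_{N-1},L_N]$. Let $A,B,C$ be successive orders of a schedule and let $w$ directly precede $w'$ in $B$. If $w$ precedes $w'$ in $A$ but follows it in $C$, then we can \emph{push} the pair $(w,w')$, that is, swap it in $B$. A push moves one crossing to the preceding factor. It thus preserves the braid, and at most $N^2n^2$ pushes are possible in a row. A schedule is \emph{normal} if it admits no push. In these terms the uniqueness of the left normal form reads as follows.

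\begin{theorem}[from~\cite{EM}]\label{thm:normal}
Two normal schedules with the same first order and the same braid are equal, up to repetitions of the last order.
\end{theorem}

The \emph{norm} $\|\beta\|$ of a braid $\beta$ is the least $k\ge0$ such that $\beta\Delta^k$ is a product of $2k$ (possibly trivial) simple braids. The norm is subadditive. A \emph{horizontal move} is a motion that changes only $x$-coordinates, and a \emph{vertical move} changes only $y$-coordinates.

\begin{lemma}\label{lem:moves}
If a motion consists of $K$ horizontal moves and any number of vertical moves, then its braid has norm at most $K$.
\end{lemma}
\begin{proof}
After a small perturbation the coordinates are distinct between moves. A vertical move has the trivial braid. Let a horizontal move with braid $\beta$ change the $x$-order from $A$ to $C$, and let $B$ be the $y$-order. A clockwise quarter turn has braid $[A,B]$ before the move and $[C,B]$ after it, and it turns the move into a vertical one. Hence $\beta[C,B]=[A,B]$, and $\beta\Delta=[A,B][B,\overline C]$ by~\eqref{eq:inverse}.
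\end{proof}

\paragraph{Conventions.}
We use standard facts on isotopies, see~\cite{FM}. A planar morph extends to an isotopy of the plane. If an isotopy returns every vertex, and a tree or an arc through all vertices, to its initial position, then its braid is a power of $\Delta^2$. Its final homeomorphism is then isotopic to the identity with the vertices fixed. All constants in $O(\cdot)$ are absolute.

\section{Marked schedules}\label{sec:schedules}

We subdivide every edge $uv$ by a \emph{mark} $m$ into the \emph{half-edges} $(u,m)$ and $(v,m)$. Vertices and marks are called \emph{points}. A \emph{marked order} is a linear order of the points in which every mark lies between the ends of its edge. A \emph{gap} is the space between two consecutive vertices. A half-edge $(u,m)$ is \emph{forward} if $u<m$, and \emph{backward} otherwise. Two forward half-edges \emph{interleave} if $u<u'<m<m'$, and two backward half-edges interleave if they do so in the reverse order. A marked order without such pairs is \emph{laminar}.

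A \emph{frame} is a pair $(A,B)$ of marked orders, which we view as the orders of the $x$- and the $y$-coordinates. We impose the following conditions on half-edges $(u,m)$ and points $w$:
\begin{align*}
\text{(R)}\quad x(u)<x(w)<x(m)&\ \Rightarrow\ y(w)<\max(y(u),y(m)),\\
\text{(L)}\quad x(m)<x(w)<x(u)&\ \Rightarrow\ y(w)>\min(y(u),y(m)),\\
\text{(U)}\quad y(u)<y(w)<y(m)&\ \Rightarrow\ x(w)>\min(x(u),x(m)),\\
\text{(D)}\quad y(m)<y(w)<y(u)&\ \Rightarrow\ x(w)<\max(x(u),x(m)).
\end{align*}
If we go from $u$ to $m$ along two segments with a right turn, then the conditions say that the half-strips to the left of both segments are empty. A quarter turn permutes the conditions. A frame is \emph{clear} if they hold for all half-edges and all points. Our goal is a schedule of laminar orders in which any two successive orders form a clear frame.

\paragraph{First and last order.}
In an input drawing, place every mark at the middle of its edge. A \emph{bar} is a maximal vertical path, possibly a single point.

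\begin{lemma}\label{lem:first}
Each input drawing has a laminar marked order with the following properties.
\begin{enumerate}
\item Every bar is listed consecutively, from top to bottom. Bars that meet a common horizontal line are listed from left to right.
\item If $uv$ is a horizontal edge with left end $u$ and mark $m$, then all points listed between $u$ and $m$ are strictly lower than $uv$, and all points listed between $m$ and $v$ are strictly higher.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an unlisted bar \emph{free} if no horizontal line through it meets an unlisted bar to its left. Free bars have disjoint $y$-ranges. We repeatedly list the lowest free bar, which gives Property~1.

By Property~1 the bars listed between those of $u$ and $v$, other than $m$, miss the line through $uv$. The mark $m$ is free once the bar of $u$ is listed, so those listed before $m$ are lower. Suppose that a lower one is listed after $m$, and take the first. It is not blocked by $m$ or by the higher bars listed in between. So it was free when $m$ was chosen, a contradiction. The points in the bars of $u$ and $v$ satisfy Property~2 because bars are listed downwards.

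Vertical half-edges join consecutive points and cannot interleave. If two horizontal forward (backward) half-edges interleaved, then each would be lower (higher) than the other.
\end{proof}

Let $L_I$ and $L_O$ be these orders for $\Gamma_I$ and $\Gamma_O$. By Property~1 we can move the bars of $\Gamma_I$ horizontally into their listed order without creating crossings. A slight horizontal shear then gives a drawing $\Gamma'_I$ with $x$-order $L_I$. We define $\Gamma'_O$ likewise. A braid is \emph{admissible} if the vertices trace it under some isotopy from $\Gamma'_I$ to $\Gamma'_O$. Since the drawings are equivalent, admissible braids exist.

Until the end of Section~\ref{sec:complexity} we fix an admissible braid $\beta$ and put $k=\|\beta\|$. By pushing we obtain a normal schedule $L_0,\dots,L_{2k}$ with braid $\beta\Delta^k$. On the vertices, $L_0$ is $L_I$, and $L_{2k}$ is $L_O$ reversed $k$ times. It remains to insert the marks.

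\paragraph{A single edge.}
We first consider orders that contain only the mark $m$ of one edge $e$. The ends of $e$ and $m$ split the other vertices into four \emph{zones}, numbered $1$ to $4$ along the order. A frame $(A,B)$ \emph{keeps} $e$ if the ends of $e$ have the same order in $A$ and $B$, and otherwise it \emph{flips} $e$. The frame is \emph{clear for $e$} if all vertices satisfy the four conditions for both halves of $e$. Equivalently, the zones of every vertex obey the following table.
\begin{center}
\begin{tabular}{l|cccc}
zone in $A$ & 1 & 2 & 3 & 4\\ \hline
zone in $B$ if $e$ is kept & 1,\,3,\,4 & 1,\,2 & 3,\,4 & 1,\,2,\,4\\
zone in $B$ if $e$ is flipped & 1,\,3,\,4 & 1,\,3 & 2,\,4 & 1,\,2,\,4
\end{tabular}
\end{center}
No entry contains both $2$ and $3$, so the gap of $m$ in $A$ determines its gap in $B$. The frames $(A,A)$ and $(A,\overline A)$ are always clear for $e$.

\begin{lemma}\label{lem:push}
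Let $(A,B)$ and $(B,C)$ be clear for $e$. If a pair of vertices can be pushed in $B$, then we can perform one or more pushes in $B$ and place $m$ such that both frames are again clear for $e$.
\end{lemma}
\begin{proof}
Let $e=uv$ with $u<v$ in $B$, and let $Z_2$ and $Z_3$ be zones $2$ and $3$ of $B$. In $A$, the set $Z_2$ lies in zones $2,4$ if $(A,B)$ keeps $e$, and in zones $3,4$ otherwise. In $C$, it lies in zones $1,2$ if $(B,C)$ keeps $e$, and in zones $1,3$ otherwise. Reversing all orders gives the corresponding statements for $Z_3$. Up to this symmetry there are four cases for a pair $(w,w')$ that can be pushed.

\emph{Case 1: $w$ and $w'$ share a zone, or $(w,w')=(u,v)$.} The push changes no zone. If $(w,w')=(u,v)$, then $Z_2$ and $Z_3$ are empty, so it does not matter which row of the table applies.

\emph{Case 2: $w=u$ and $w'\in Z_2$.} The push moves $w'$ to zone $1$. In $A$, the vertex $w'$ follows $u$, so it is in zone $2$ or $4$. In $C$ it precedes $u$, so it is in zone $1$ or $3$. The table allows both transitions.

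\emph{Case 3: $w'=u$.} Then $w$ is in zone $1$ of $B$, precedes $u$ in $A$, and follows $u$ in $C$. So in $A$ it is in zone $1$ if $(A,B)$ keeps $e$, and in zone $1$ or $2$ otherwise. In $C$ it is in zone $3$ or $4$ if $(B,C)$ keeps $e$, and in zone $4$ otherwise. Hence $w$ precedes all of $Z_2$ in $A$ and follows all of $Z_2$ in $C$. We push $w$ past $u$ and past all of $Z_2$, and place $m$ directly before it. Now $w$ is in zone $3$, which the table allows in both frames.

\emph{Case 4: $w\in Z_2\cup\{u\}$, $w'\in Z_3\cup\{v\}$, and $(w,w')\ne(u,v)$.} If $(A,B)$ flipped $e$, then $w'<m<w$ in $A$. If $(B,C)$ kept $e$, then $w<m<w'$ in $C$. So $(A,B)$ keeps $e$ and $(B,C)$ flips it. By symmetry assume $Z_2\neq\emptyset$. The first vertex of $Z_2$ follows $u$ in $A$ and precedes $u$ in $C$, and we apply Case~2 to it instead.
\end{proof}

\begin{lemma}\label{lem:edge}
The mark of any edge $e$ can be inserted into $L_0,\dots,L_{2k}$ such that all frames $(L_j,L_{j+1})$ are clear for $e$, and such that its gaps in $L_0$ and $L_{2k}$ are those given by $L_I$ and $L_O$.
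\end{lemma}
\begin{proof}
We first build a longer schedule that is clear for $e=uv$. In $\Gamma'_I$, slide $u$ and $v$ along $e$ until they are very close to $m$, and let $A_I$ be the new $x$-order. By Lemma~\ref{lem:first} this motion has braid $[L_I,A_I]$. It moves zone $2$ into zone $1$ and zone $3$ into zone $4$. Define $A_O$ in the same way. Sliding $u$ and $v$ at every moment of the isotopy gives a homotopy of motions, so
\[\beta=[L_I,A_I]\;\beta'\;[L_O,A_O]^{-1},\]
where in $\beta'$ the vertices $u$ and $v$ stay much closer to each other than to any other vertex. Thus $\beta'$ is a product of swaps of three kinds: $u$ with $v$, the block $uv$ with a neighbor, and two other neighbors with each other. Each swap is $[A,B]$ or $[B,A]^{-1}$ for orders $A,B$ in which $u$ and $v$ are adjacent.

We replace every factor $[B,A]^{-1}$, including $[L_O,A_O]^{-1}$, by the schedule $A,\overline B,B$. By~\eqref{eq:inverse} each replacement multiplies the braid by $\Delta^2$. Then we append $k$ reversals. The result is a schedule with braid $\Delta^{2a}\beta\Delta^k$ for some $a\ge0$. All its frames are clear for $e$. This is trivial where zones $2$ and $3$ are empty and for reversals, and the table confirms it for $(L_I,A_I)$ and $(A_O,\overline{L_O})$.

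By Lemma~\ref{lem:push} we can make this schedule normal while it stays clear for $e$. By Theorem~\ref{thm:normal} it then consists of $2a$ reversals followed by $L_0,\dots,L_{2k}$, up to repetitions at the end. Reversals and repetitions preserve the gap of $m$.
\end{proof}

\paragraph{All edges.}
Lemma~\ref{lem:edge} assigns every mark to a gap of every order. We still have to order the marks within each gap.

\begin{lemma}\label{lem:laminar}
Let $(A,B)$ be clear for every edge and let $A$ be laminar. Then the marks within the gaps of $B$ can be ordered such that $B$ is laminar and $(A,B)$ is clear.
\end{lemma}
\begin{proof}
Throughout, $e=uv$ and $e'=u'v'$ are two edges with marks $m$ and $m'$. Call $B$ \emph{sorted} if $y(m')<y(m)$ whenever $m$ and $m'$ share a gap, the lower ends satisfy $y(u)\le y(u')$, and the upper ends satisfy $y(v)\le y(v')$. Since $G$ has no parallel edges, every laminar order is sorted.

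\emph{Step 1: if $B$ is sorted, then marks satisfy} (R) \emph{and} (L). By symmetry we consider only (R). Suppose that $x(u)<x(m')<x(m)$ and $y(m')>H=\max(y(u),y(m))$, and let $u'$ be the left end of $e'$. Laminarity gives $x(u)\le x(u')$, so $y(u')\le H$ by (R). Hence $y(v')>y(m')>H$, and (R) gives $x(v')>x(m)$. Laminarity now gives $x(v)\le x(v')$, so $y(v)>y(m')$ by (L). Altogether
\[x(u)\le x(u')<x(m')<x(m)<x(v)\le x(v'),\qquad y(u),y(u')<y(m)<y(m')<y(v),y(v').\]
Condition (U) for $(u',m')$ implies $y(u)\le y(u')$, and (D) for $(v,m)$ implies $y(v)\le y(v')$. As $B$ is sorted, some vertex lies between $m$ and $m'$ in $B$. It is in zone $3$ of $e$ and zone $2$ of $e'$. In $A$ it is therefore in zone $1$ or $3$ of $e$, and in zone $2$ or $4$ of $e'$. These sets are disjoint, a contradiction.

\emph{Step 2: if $B$ is sorted and $y(u)<y(u')<y(m)<y(m')$, then $x(m)<\min(x(u'),x(m'))$, and $m$ and $m'$ share a gap of $B$.} By (U), $u'$ is not the leftmost of the four points. If the inequality fails, then neither is $m$. If $u$ is leftmost, then Step~1 gives $x(m')>x(m)$, and so $x(u)<x(u')<x(m)<x(m')$. If $m'$ is leftmost, then (L) gives $x(u)>x(u')$, and so $x(m')<x(m)<x(u')<x(u)$. Both contradict the laminarity of $A$.

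Now let $w$ be the first vertex after $m$ in $B$, and suppose that $y(w)<y(m')$. Then $x(w)>\min(x(u'),x(m'))>x(m)$ by (U). Either $w=v$ or (D) applies to $w$ and $(v,m)$, so $x(w)\le x(v)$. In particular $e$ is kept. The vertex $u'$ is in zone $2$ of $e$ in $B$ and lies to the right of $m$, so $x(u')>x(v)$. Hence $x(m)<x(m')<x(v)<x(u')$, and two backward half-edges interleave in $A$, a contradiction.

\emph{Step 3: $B$ can be made laminar.} Let $B_1$ order the marks in each gap by decreasing lower end, breaking ties by decreasing upper end. Let $B_2$ use the opposite priority. Both are sorted. By Step~2 no forward half-edges interleave in $B_1$, and symmetrically no backward half-edges interleave in $B_2$. If $B_1\ne B_2$, then two marks in one gap have $y(u)<y(u')<y(v')<y(v)$. Step~2 for $B_2$ gives $x(m)<x(m')$, while Step~2 for $B_1$, rotated by a half turn, gives $x(m)>x(m')$. So $B_1=B_2$, and this order is laminar.

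Now $A$ is sorted and $B$ is laminar. Step~1, rotated by a quarter turn, shows that marks also satisfy (U) and (D).
\end{proof}

We apply Lemma~\ref{lem:laminar} for $j=0,\dots,2k-1$ in turn, starting from $L_0=L_I$. Afterwards all orders $L_j$ are laminar and all frames $(L_j,L_{j+1})$ are clear. Laminarity determines the order of any two marks in a gap, so $L_{2k}$ is $L_O$ reversed $k$ times, including the marks.

\section{Two moves per linear morph}\label{sec:two}

We identify the plane with $\mathbb C$, so the four axis directions are the powers of $\ii$. The order $L_j$ will be the order of the points in direction $\ii^j$. We add two orders: $L_{-1}$ sorts the points of $\Gamma_I$ in direction $\ii^{-1}$, and $L_{2k+1}$ sorts the points of $\Gamma_O$ in direction $\ii^{2k+1}$. In both we break ties by $x$-coordinate.

\paragraph{Labels and ports.}
Let the half-edge $h$ leave its vertex in $\Gamma_I$ in direction $\ii^{\theta}$, with $\theta\in\{-1,0,1,2\}$. Its \emph{port} is $p(h)=\theta+P$, where $P=2k+20$. Its \emph{label} $r_0(h)$ is the least even integer that is at least $\theta$. The other labels $r_j(h)$ are determined by two rules: $|r_{j+1}(h)-r_j(h)|=1$, and $r_j(h)$ is congruent modulo $4$ to $j$ if $h$ is forward in $L_j$ and to $j+2$ otherwise. The labels of the two halves of an edge differ by a constant that is $2$ modulo $4$. The \emph{exit level} $\ell_j(h)=p(h)-r_j(h)$ always satisfies $18\le\ell_j(h)<2P$.

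\begin{lemma}\label{lem:cyclic}
Let $h=(u,m)$ and $h'=(u,m')$, and let $a$ be an integer with $p(h)<p(h')+4a$. For $0\le j\le2k$ we have $r_j(h)\le r_j(h')+4a$, with equality only if $m$ lies between $u$ and $m'$ in $L_j$.
\end{lemma}
\begin{proof}
For $j=0$ the inequality holds by definition. Equality requires that $h$ is vertical in $\Gamma_I$, and then $m$ is next to $u$ in $L_0$. For the induction step, rotate the frame $(L_j,L_{j+1})$ such that $L_j$ or its reverse is the $x$-order and $x(u)<x(m)$. The difference $r_j(h')+4a-r_j(h)$ is even and changes by at most $2$. So only the values $2$ and $0$ matter.

If the difference drops from $2$ to $0$, then $m$ and $m'$ are above $u$, and $m'$ is to the left of $u$. Condition (U) for $h$ gives $y(m)<y(m')$. If the difference is $0$, then $x(u)<x(m)<x(m')$. When $m$ is above $u$, condition (R) for $h'$ gives $y(m)<y(m')$. When $m$ is below $u$, either $m'$ is above $u$ and the difference becomes $2$, or (D) for $h$ gives $y(m')<y(m)$.
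\end{proof}

\paragraph{Drawings.}
For $-1\le j\le2k$ we define a drawing $D_j$ from $L_j$ and $L_{j+1}$. An order $L_j$ gives the point of rank $\rho$ the coordinate $10P\rho$ in direction $\ii^j$. For every half-edge $h=(u,m)$ and every integer $d\not\equiv j\pmod 2$, it also fixes a line $\Lambda_d(h)$ parallel to $\ii^d$. This line passes through
\[ m\quad\text{if } d<r_j(h),\qquad\qquad u+\max(p(h)-d,0)\,\ii^{d+1}\quad\text{if } d>r_j(h). \]
We say that it is \emph{attached} to $m$ or to $u$, respectively. Segment $d$ of $h$ runs along $\Lambda_d(h)$ from $\Lambda_{d+1}(h)$ to $\Lambda_{d-1}(h)$. The \emph{level} of this segment and of its line is $p(h)-d$. We draw $h$ by traversing its segments for decreasing $d$. Thus $h$ spirals clockwise out of $u$ and reaches $m$ with two long segments. The half-edges at $u$ follow different arms of a four-armed square spiral, as their ports differ modulo $4$.

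The length of segment $d$ depends only on the order $L_j$ with $j\equiv d\pmod2$. It is positive exactly if $r_j(h)\le d\le p(h)$, and then the segment points in direction $\ii^d$. \emph{Move $j$} is the linear morph from $D_{j-1}$ to $D_j$. It keeps everything fixed by $L_j$, so it is vertical for even $j$ and horizontal for odd $j$.

\begin{lemma}\label{lem:move}
For $0\le j\le2k$, all drawings of move $j$ are planar.
\end{lemma}
\begin{proof}
Rotate the plane such that $L_j$ is the $x$-order. Conditions (R) and (L) hold at both ends of the move; for $D_{-1}$ and $D_{2k}$ this follows from Lemma~\ref{lem:first}. We ignore segments of length zero.

A rightward segment of $h=(u,m)$ with level $\lambda$ starts at $x(u)-\max(\lambda-1,0)$. If $\lambda<\ell_j(h)$, then it is \emph{short}: it ends at $x(u)+\lambda+1$ and has height $y(u)+\lambda$. Otherwise it is \emph{long} and ends at $x(m)$. At either end of the move a long segment has height $y(m)$ if $m$ is above $u$, and height $y(u)+\lambda$ otherwise. The \emph{core} of a short segment is $\{x(u)\}$, and that of a long segment is $[x(u),x(m)]$. Two $x$-ranges meet only if the cores do. We claim the following.
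\begin{itemize}
\item[(a)] A point in the $x$-range of a rightward segment of $h$ is strictly below the segment, or it is an end of both the segment and $h$.
\item[(b)] If the $x$-ranges of two rightward segments meet, then one segment is strictly higher and its range contains the other range. It does so in its interior, unless the segments have levels $1$ and $0$ at one vertex.
\end{itemize}
Ranges are fixed and heights change linearly, so it suffices to check both ends of the move. There (a) follows from (R). For (b), consider first segments of different vertices. By laminarity one core lies in the interior of the other. By (R) the points of the inner core are at least $10P$ below the outer segment, which proves (b). Now consider segments of $(u,m)$ and $(u,m')$ with levels $\lambda<\lambda'$. If the first is short, then (b) is immediate. If it is long, then by Lemma~\ref{lem:cyclic} so is the second, and $x(m)<x(m')$. By (R), $m$ is lower than $u$ or lower than $m'$, so the second segment is higher. A half turn gives the analogous claims for leftward segments.

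By (b), horizontal segments of equal direction are disjoint. If the ranges of a rightward and a leftward segment meet, then both contain the $x$-coordinate of some point. By (a) the segments can meet only in that point, as ends of their half-edges. Two vertical segments have the same $x$-coordinate only if they lie on opposite sides of a common vertex or mark.

Finally, let a vertical segment $\tau$ meet a rightward segment $\sigma$; the leftward case is symmetric. If the upper end of $\tau$ is a vertex or a mark, then by (a) the segments meet only there. Otherwise it is an end of a rightward segment $\sigma'$, since all turns are right turns. If $\sigma'\ne\sigma$, then $\sigma'$ is higher than $\sigma$ and has an end in the range of $\sigma$. This is the exceptional case of (b), in which $\tau$ and $\sigma$ meet only in their common vertex. Isolated vertices avoid all segments by (a) and by their $x$-coordinates.
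\end{proof}

\paragraph{Merging moves.}
All coordinates of the drawings $D_j$ are integers in an interval of length $W=O(nP)$.

\begin{lemma}\label{lem:merge}
Let $j$ be even with $0\le j<2k$. The linear morph from $D_{j-1}$ to the drawing $D_{j+1}$ stretched vertically by $\mu=9W^2$ maintains planarity and orthogonality.
\end{lemma}
\begin{proof}
Let $D(\xi,\eta)$ interpolate from $D_{j-1}$ to $D_{j+1}$, with parameter $\xi$ for the $x$-coordinates and $\eta$ for the $y$-coordinates. All these drawings are orthogonal. Moves $j$ and $j+1$ traverse the path $\Pi$ formed by the sides $\xi=0$ and $\eta=1$ of the unit square. At time $t$ our linear morph is a vertical stretch of $D(t,\eta)$ with $\eta=t\mu/(1-t+t\mu)$. Either $t\le1/(3W)$ or $1-\eta\le1/(t\mu)\le1/(3W)$. Hence every coordinate of $D(t,\eta)$ is within $1/3$ of its value in one drawing on $\Pi$. We show that $D(t,\eta)$ is planar for $0<t<1$.

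For a half-edge, let $q$ be the least of its labels $r_{j-1},\dots,r_{j+2}$. All four labels lie in $[q,q+3]$, and $q+1$ is one of them. So segments $d<q$ have length zero throughout, and we discard them together with the segments of negative level. Segments $q$ and $q+1$ have positive length in the interior of the unit square. Segments $d\ge q+2$ have positive length everywhere.

The \emph{center} of an edge consists of segments $q+2$, $q+1$, $q$ of both halves. Along the edge their directions are $\ii^{q+2},\ii^{q+1},\ii^q,\ii^q,\ii^{q+1},\ii^{q+2}$. In $D(t,\eta)$ they all have positive length, so the center is a simple path, monotone in direction $\ii^{q+1}$.

Now take two segments that are not in a common center. If they are consecutive on an edge, or are the first segments of two edges at one vertex, then they leave their common end in different directions. Otherwise they are disjoint on all of $\Pi$, by Lemma~\ref{lem:move} and because segments $d\ge q+2$ never vanish. During a vertical move their $x$-ranges are disjoint or one stays above the other, and similarly during a horizontal move. The separating distance is linear in time and a positive integer at both ends of the move. So their $L_\infty$-distance on $\Pi$ is at least $1$, and they are disjoint in $D(t,\eta)$. The same holds for a segment and an isolated vertex, and for two isolated vertices.
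\end{proof}

\begin{lemma}\label{lem:ends}
One linear morph that maintains planarity and orthogonality leads from $\Gamma_I$ to $D_{-1}$, and one leads from $D_{2k}$ to $\Gamma_O$.
\end{lemma}
\begin{proof}
We describe $\Gamma_I$ by the lines of $D_{-1}$, letting each line pass through the point to which it is attached. The linear morph is then orthogonal. In $D_{-1}$ each line is within distance $2P$ of its point, and the points are $10P$ apart in both coordinates.

Consider two half-edges or isolated vertices without a common point. If their $y$-ranges are disjoint in $\Gamma_I$, then they are separated in the same way in $D_{-1}$. Otherwise one lies to the left of the other, and by Property~1 of Lemma~\ref{lem:first} it also does so in $D_{-1}$. Either separation persists during the linear morph.

Next consider one half-edge, or two with a common point. On their points, the $x$- and $y$-orders of $D_{-1}$ refine those of $\Gamma_I$. So at every time $t>0$ the coordinates of their ends and bends are ordered exactly as in the planar drawing $D_{-1}$. The proof for $\Gamma_O$ is the same.
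\end{proof}

\begin{theorem}\label{thm:steps}
If $\beta$ is admissible, then $\|\beta\|+3$ linear morphs suffice to morph $\Gamma_I$ to $\Gamma_O$ while maintaining planarity and orthogonality.
\end{theorem}
\begin{proof}
We morph to $D_{-1}$ and apply Lemma~\ref{lem:merge} $k$ times, which leads to $D_{2k-1}$ stretched by $\mu^k$. We then morph to $D_{2k}$ without stretch. Every drawing of this linear morph is a stretched drawing of move $2k$. Finally we morph to $\Gamma_O$.
\end{proof}

\section{Linear complexity}\label{sec:complexity}

So far each spiral has $\Theta(k+1)$ turns. Only its outer turns take part in a given linear morph, so we can cut out the inner ones. Turns then grow out of a vertex or shrink into it, much like the twists of Biedl~\etal~\cite{BLPS}.

For even $j$ and a non-isolated vertex $u$, let $c_j(u)=\min_h\ell_j(h)-6$, where $h$ ranges over the half-edges at $u$. We \emph{trim} a drawing whose $x$-coordinates come from $L_j$ by moving, for every $u$, all lines of level at most $c_j(u)$ at $u$ onto $u$. This removes the segments of level less than $c_j(u)$.

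\begin{lemma}\label{lem:trim}
The morph of Theorem~\ref{thm:steps} remains planar if all drawings $D_j$ are trimmed.
\end{lemma}
\begin{proof}
Consider a linear morph from Lemma~\ref{lem:merge}, with the stretch undone. Let $c^-\le c^+$ be the two values $c_j(u)$ and $c_{j+2}(u)$. Exit levels change by one per order, so in all four orders involved they exceed $c^++2$. Hence the lines of level at most $c^++2$ stay attached to $u$.

Let $Q_u$ be the square of $L_\infty$-radius $c^++1$ around $u$. We claim that before trimming it meets only segments at $u$ of level at most $c^++1$. By the description in Lemma~\ref{lem:move}, on $\Pi$ a segment at $u$ of level $\lambda$ has distance at least $\lambda$ from $u$. All other segments and points have distance at least $8P$: they are that far away along the fixed axis, or (R) and (L) separate them from $u$ along the other axis. Leaving $\Pi$ changes distances by at most $2/3$. This proves the claim and shows that the squares are disjoint.

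After trimming, a line of level $\lambda$ has offset $0$ from $u$ if $\lambda\le c^-$, and its old offset if $\lambda>c^+$. For $c^-<\lambda\le c^+$ and $0<t<1$ its offset is $\lambda$ times a factor in $(0,1)$ that depends only on $t$ and on the axis. So along each axis the offsets increase strictly from level $c^-$ on. The segments of levels $c^-$ to $c^++1$ are therefore part of a four-armed square spiral with monotonically distorted axes, and they do not cross. Those of level at most $c^+$ lie in $Q_u$, those of level $c^++1$ have at most become shorter, and all others are unchanged. So no crossing arises.

The same argument with $c^-=c^+$ covers the trimmed drawings themselves and move $2k$. The proof of Lemma~\ref{lem:ends} applies unchanged.
\end{proof}

\begin{theorem}\label{thm:complexity}
If $\beta$ is admissible, then $\|\beta\|+3$ linear morphs suffice to morph $\Gamma_I$ to $\Gamma_O$ while maintaining planarity, orthogonality, and at most $24$ bends per edge.
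\end{theorem}
\begin{proof}
For two half-edges $h,h'$ at one vertex choose $a$ with $p(h)<p(h')+4a<p(h)+4$. Lemma~\ref{lem:cyclic} gives $r_j(h)\le r_j(h')+4a\le r_j(h)+4$, so $|\ell_j(h)-\ell_j(h')|\le3$. The orders of one linear morph are at most three positions apart, so its exit levels at this vertex are at most $c^-+6+3+3$. Each half-edge thus has at most $13$ segments, and the two halves of an edge meet without a bend.
\end{proof}

\paragraph{Grid size.}
The drawings between our linear morphs have integer coordinates, width $O(W)$, and height $O(W\mu^k)$. We may spend one extra linear morph after every $\rho$ applications of Lemma~\ref{lem:merge} to undo the stretch. This gives at most $(1+1/\rho)k+3$ linear morphs on a grid of size $W^{O(\rho)}$.

\section{Optimal number of linear morphs}\label{sec:optimal}

Let $k_{\min}$ be the least norm of an admissible braid. We prove three upper bounds on $k_{\min}$.

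\paragraph{Spirality bound.}
The \emph{wires} of~\cite{GV} are horizontal and vertical lines that separate the vertices of $\Gamma_O$, together with topologically equivalent orthogonal polylines in $\Gamma_I$. Their spirality $s$ is the largest absolute difference between the numbers of left and right turns on an initial part of a wire. Wires with $s=O(n)$ exist for every graph~\cite{GSV}. We use the following result from~\cite[Section~4]{GSV}. There are $s$ planar linear morphs that lead from $\Gamma_I$ to a drawing with straight wires. In each of them, and for each pair of vertices, at most one of the two coordinate differences changes its sign in $\{-,0,+\}$.

\begin{lemma}\label{lem:spirality}
If there is a set of wires with spirality $s$, then $k_{\min}\le\lfloor s/2\rfloor+2$.
\end{lemma}
\begin{proof}
From the drawing with straight wires we reach $\Gamma_O$ by an isotopy that keeps the wires straight. This gives $s+1$ phases in total. Vertices never collide, so in each phase every pair of vertices keeps a nonzero sign in one coordinate difference. We can therefore run the $x$- and the $y$-coordinates of a phase independently without causing collisions. Hence the phase is homotopic to a horizontal move followed by a vertical move, and also to a vertical move followed by a horizontal move. Alternating between both choices yields $s+2$ alternating moves, of which the first is horizontal. The motions from $\Gamma'_I$ and to $\Gamma'_O$ are horizontal as well. In total there are $\lfloor s/2\rfloor+2$ horizontal moves, and Lemma~\ref{lem:moves} applies.
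\end{proof}

\paragraph{Radius bound.}
From now on $G$ is connected. We call the segments of an auxiliary curve \emph{links}. For a directed simple arc, the angle of the vector from an earlier to a later point has a continuous lift to $\mathbb R$. We follow this lift continuously during isotopies. The \emph{direction} of a link is its value on two points of that link. The directions of consecutive links differ by their turning angle.

\begin{lemma}\label{lem:straighten}
Let $K\ge1$ be an integer and let $S$ be a simple polygonal arc with all directions in $(-K\pi/2,K\pi/2)$. After a small perturbation, a sequence of horizontal and vertical isotopies, at most $K/2$ of them horizontal, brings all directions into $(-\pi/2,\pi/2)$.
\end{lemma}
\begin{proof}
We reduce an even $K$ by one with a horizontal isotopy. For odd $K\ge3$ we exchange the axes. Assume that all corners have distinct heights, and cut $S$ into maximal $y$-monotone runs. The directions of a run lie in an interval $(a\pi,(a+1)\pi)\subset(-K\pi/2,K\pi/2)$ with integer $a$, and a horizontal isotopy keeps them there. Since the runs do not cross, we can number them such that every horizontal line meets them in increasing order. Redraw run $\nu$ on the line $x=\nu$, apart from nearly horizontal end links that meet the adjacent runs halfway. Interpolating linearly at every height preserves the order on every horizontal line, so it is an isotopy. The direction of an end link lies between those of the two vertical parts that it connects. All directions thus have absolute value at most $(K-1)\pi/2$, and a slight tilt of the vertical parts makes the inequality strict.
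\end{proof}

\begin{lemma}\label{lem:radius}
If $G$ has radius $R$, then $k_{\min}\le R+O(1)$.
\end{lemma}
\begin{proof}
Take a spanning tree of depth $R$. In both input drawings, walk closely around this tree, starting in the same corner at the root and touching each vertex at its first visit. This gives two simple arcs through all vertices, which correspond under an equivalence of the drawings. Next to a tree edge, the direction of the arc is within $O(1)$ of the sum of the turns on the tree path from the root to that edge. Each turn is at most $\pi/2$, so Lemma~\ref{lem:straighten} applies with $K=R+O(1)$.

We straighten the first arc, move it onto the straightened second arc without changing the $x$-order, and run the second straightening backwards. The resulting homeomorphism agrees with the equivalence on an arc through all vertices, so the two are isotopic with the vertices fixed. Adding the motions from $\Gamma'_I$ and to $\Gamma'_O$ gives an admissible braid. By Lemma~\ref{lem:moves} its norm is at most $R+O(1)$.
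\end{proof}

\paragraph{Comparison with an arbitrary morph.}
Fix any planar morph from $\Gamma_I$ to $\Gamma_O$ with $k^*$ linear morphs and at most $b$ bends per edge. Four more linear morphs extend it to a morph from $\Gamma'_I$ to $\Gamma'_O$. Let time run from $0$ to $t^*=k^*+4$, with one unit per linear morph. We may pause the morph, and no time passes during a pause. Let $T$ be a spanning tree of $G$, with its edges parametrized proportionally to arc length. We extend the motion of $T$ to an isotopy that is the identity outside a large open square $Q$.

Two moving points form a \emph{slow} pair if, between any times $t$ and $t'$, the vector joining them turns by at most $\pi|t-t'|+O(b+1)$. The graph consists of slow pairs. The difficulty is that the faces need not move linearly, so we have to transfer slowness to points inside them.

\begin{lemma}\label{lem:slow}
Any point of $T$ forms a slow pair with any other point of $T\cup\partial Q$.
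\end{lemma}
\begin{proof}
Two vertices turn by less than $\pi$ in each linear morph. Two other points of $T$ can be slid along their edges, without meeting, to two fixed distinct vertices. At any time this passes at most $2(b+1)$ segments, each of which changes the angle by less than $\pi$. Seen from a point of $\partial Q$, all of $Q$ lies in a half-plane.
\end{proof}

Let $c$ be a point carried by the isotopy. The universal cover of the plane minus $c$ is a plane, whose coordinates are the logarithm of the distance to $c$ and the lifted angle. We call it the \emph{cover around $c$}, and we call the angle the \emph{height}.

\begin{lemma}\label{lem:cross}
Let $g$ and $g'$ be paths in the cover around $c$ that are carried by the isotopy, avoid each other's ends, and have nonzero algebraic intersection number. Let each of their four ends form a slow pair with $c$. If $g$ has heights $\varphi\pm O(1)$ at time $t$ and $g'$ has heights $\varphi'\pm O(1)$ at time $t'$, then $|\varphi-\varphi'|\le\pi|t-t'|+O(b+1)$.
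\end{lemma}
\begin{proof}
Suppose that $\varphi'-\varphi$ exceeds this bound with a sufficiently large constant. By slowness, both ends of $g'$ are higher than both ends of $g$ at all times between $t$ and $t'$. Close $g$ to a loop with the straight segment between its ends in the cover. This loop never meets an end of $g'$, so its winding numbers around these ends are constant. At time $t$ the whole loop is lower than both ends, so both winding numbers are zero. At time $t'$ the path $g'$ misses the closing segment, so they differ by the intersection number. This is a contradiction.
\end{proof}

The face $F=Q\setminus T$ is an annulus. Its universal cover $\widetilde F$ is a strip, one side of which is the infinitely repeated walk around $T$. Fix three points $a_1<a_2<a_3$ on this side. They split the boundary of the strip into three open \emph{sectors}: $(a_1,a_2)$, $(a_2,a_3)$, and the rest. A point of $\widetilde F$ is a \emph{hub} at time $t$ if it is joined to each sector by a \emph{leg}: a path in $\widetilde F$ that at time $t$ consists of $O(1)$ weakly $x$-monotone polylines. The constant grows only a bounded number of times below. Seen from a point not on it, a leg turns by $O(1)$.

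\begin{lemma}\label{lem:hub}
Any hub at time $0$ is connected to any hub at time $t^*$ by a continuous trajectory in $\widetilde F$ that forms a slow pair with every point of $T$.
\end{lemma}
\begin{proof}
We make three observations. First, a hub exists at every time. Triangulate $F$, using the corners of its boundary and $a_1,a_2,a_3$ as vertices. The lifted triangulation has a dual tree. The median of three triangles incident to $a_1$, $a_2$, and $a_3$ has a corner in the closure of each sector, so its interior points are hubs.

Second, a hub remains a hub for a short time before and after. Stop each leg just before its end. This part stays in the face, and one more segment reaches the same open sector.

Third, take two hubs, possibly at different times. We can perturb their legs such that the six ends are distinct points of the plane and avoid any given point. Each sector contains one end for each hub. Around the boundary, the owner of the ends therefore changes at least three times, and hence at least four times. So two legs of the first hub and two legs of the second have alternating ends. They form paths $g$ and $g'$ in $\widetilde F$ with intersection number $\pm1$.

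By the first two observations and compactness we can split $[0,t^*]$ into finitely many intervals, in each of which a fixed point is a hub. At the ends of the intervals we pause the morph and travel from one hub to the next along their legs, which meet by the third observation. Points on legs are hubs, so we obtain a trajectory $z(t)$ that is always a hub.

Now fix a point $c$ of $T$ and two times $t$ and $t'$. The annulus $F$ winds once around $c$, so $\widetilde F$ embeds in the cover around $c$. Let $g$ and $g'$ be the paths of the third observation for $z(t)$ and $z(t')$. At their respective times, their heights are within $O(1)$ of the height of $z$. By Lemmata~\ref{lem:slow} and~\ref{lem:cross} the pair $(z,c)$ is slow.
\end{proof}

\begin{lemma}\label{lem:instance}
$k_{\min}\le k^*+O(b+1)$.
\end{lemma}
\begin{proof}
At time $0$, let $S$ be an $x$-monotone polyline from the leftmost to the rightmost vertex that visits all vertices and meets $T$ in finitely many points. Its directions lie in $(-\pi/2,\pi/2)$. The points on $T$ cut $S$ into \emph{pieces}. At time $t^*$ we triangulate $F$, using the corners of its boundary and the ends of the pieces as vertices. By changing the isotopy inside $F$, we may assume that the pieces then cross the diagonals as few times as possible and are straight between crossings. A piece without crossings is drawn with two links. In $\widetilde F$ a piece now crosses only diagonals that separate its ends, each of them once.

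We claim that all directions of $S$ at time $t^*$ have absolute value at most $\pi t^*+O(b+1)$. For a piece without crossings this holds because its ends form a slow pair. Every other link ends at a crossing, so it suffices to bound one of the two links at each crossing $z$.

Let $a_1<a_3$ be the ends of a lift of the piece through $z$. The piece cuts a disk off $F$, which lifts to the region between the piece and $(a_1,a_3)$. Inside this disk the diagonal leads from $z$ to a point $a_2\in(a_1,a_3)$. Call this path $\gamma'$. If $a_2$ and $a_1$ are the same point of the plane, then we bend $\gamma'$ near its end to move $a_2$ slightly. Let $\gamma$ be the part of the piece from $z$ to $a_1$. The arcs $\gamma$ and $\gamma'$ share only $z$.

At time $t^*$ the point $z$ is a hub, with legs along the diagonal. Its preimage at time $0$ is a hub as well, with legs along the $x$-monotone piece. Lemma~\ref{lem:hub} gives a trajectory between them. Since $\widetilde F$ is simply connected, this trajectory is homotopic to the path of $z$ under the isotopy. We can thus deform the isotopy inside $F$, keeping its first and last homeomorphism, such that it carries $z$ along the trajectory. This changes no direction at time $t^*$.

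We now work in the cover around $z$, where the lifts of $\gamma$ and $\gamma'$ alternate. Let $g$ follow a lift of $\gamma$ from $a_1$ almost to $z$, circle $z$ once, and return along the next lift of $\gamma$. Define $g'$ in the same way, starting with the lift of $\gamma'$ between these two. If the circle of $g$ is much smaller than that of $g'$, then the paths cross exactly once. Their ends form slow pairs with $z$ by Lemma~\ref{lem:hub}. Fix a point on the first lift of $\gamma$ very close to $z$. At time $0$ the heights on $g$ are within $O(1)$ of its height, because $\gamma$ is $x$-monotone. At time $t^*$ the heights on $g'$ are within $O(1)$ of its height, because $\gamma'$ has $O(1)$ links. By Lemma~\ref{lem:cross} its height changes by at most $\pi t^*+O(b+1)$. This is the change in the direction of the link of $\gamma$ at $z$, and the claim follows.

We can therefore apply Lemma~\ref{lem:straighten} with $K=2k^*+O(b+1)$. The morph followed by the straightening takes $S$ to an $x$-monotone arc, so its braid is a power of $\Delta^2$. The directions return to $(-\pi/2,\pi/2)$, so this power is trivial. Hence the braid of the morph, which is admissible, equals the braid of the reversed straightening. By Lemma~\ref{lem:moves} its norm is at most $K/2$.
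\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma_I$ and $\Gamma_O$ be equivalent, unified, planar orthogonal drawings of a graph $G$ with $n$ vertices. There is a morph from $\Gamma_I$ to $\Gamma_O$ that maintains planarity, orthogonality, and at most $24$ bends per edge, and whose number $N$ of linear morphs satisfies the following.
\begin{enumerate}
\item $N\le\lfloor s/2\rfloor+5$ for the spirality $s$ of every set of wires.
\item If $G$ is connected, then $N\le k^*+O(b+1)$ whenever some planar morph from $\Gamma_I$ to $\Gamma_O$, orthogonal or not, has $k^*$ linear morphs and at most $b$ bends per edge.
\item If $G$ is connected with radius $R$, then $N\le R+O(1)\le n/2+O(1)$. For every $n\ge3$ there is a connected input on which every planar morph needs more than $n/2-1$ linear morphs.
\end{enumerate}
If $G$ is connected, then the morph can be computed in polynomial time.
\end{theorem}
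\begin{proof}
Theorem~\ref{thm:complexity} gives $N=k_{\min}+3$, and the upper bounds follow from Lemmata~\ref{lem:spirality}, \ref{lem:instance}, and~\ref{lem:radius}.

For the lower bound we adapt the argument of~\cite{Alamdari}. Let $G$ be a path, drawn as a spiral with only left turns in $\Gamma_I$ and with only right turns in $\Gamma_O$. The direction of the last edge minus that of the first edge changes from $(n-2)\pi/2$ to $-(n-2)\pi/2$. So the vector between the ends of one of these edges turns by at least $(n-2)\pi/2$. Each linear morph turns it by less than $\pi$, regardless of bends.

For the running time, we read an admissible braid $\beta$ of polynomial length off the morph of Biedl~\etal~\cite{BLPS}, which can be computed in polynomial time. As $G$ is connected, the admissible braids are exactly the braids $\beta\Delta^{2a}$ with integer $a$. Using~\eqref{eq:inverse} and pushes we compute a normal schedule for one of them. By Theorem~\ref{thm:normal}, multiplying by $\Delta$ adds one leading factor $\Delta$ and conjugates the others. So the number of factors $\Delta$ and the number of nontrivial factors determine all norms $\|\beta\Delta^{2a}\|$, and we choose the best $a$. The table of Section~\ref{sec:schedules} gives the gaps of the marks one order after the other, and the rest of the construction is explicit.
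\end{proof}

\section{Conclusion}

We described a morph between planar orthogonal drawings that needs about half as many linear morphs as the best previous one and keeps a constant number of bends per edge. For connected graphs its length is optimal up to an additive constant, both in the worst case and, among morphs with $O(1)$ bends per edge, on every unified input. In particular, requiring orthogonality costs only a constant number of additional linear morphs.

Three questions remain. Lemma~\ref{lem:slow} uses the bound on the number of bends, and we do not know whether the dependence on $b$ is necessary. For disconnected graphs we prove only the bound in terms of spirality, and we do not know how to find an admissible braid of minimum norm efficiently. Finally, it is open whether an additive constant can be achieved on a grid of polynomial size.

\end{document}
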